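\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{mainresult}{Main Result}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Hide a Penalty: A Short Proof of the\\
Information-Theoretic Barriers for Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"utting, Feldman, Gal-Tzur and Rubinstein (SODA 2026) proved that an optimal
combinatorial contract for a submodular reward and an additive cost cannot be
found without exponentially many demand queries. They also proved an analogous
bound for supply queries, and exponential communication bounds in three further
settings. Their query bounds hide a bonus in an equal-revenue instance. A
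counting argument, called sparse demand, then shows that one query can test only
a few locations for the bonus.

We give a short proof of all five bounds by hiding a penalty instead. A
penalized set cannot change the answer to a query that would not have returned
it, so sparse demand is not needed. The penalty still determines the optimal
contract, because it makes the next set cheaper to incentivize. One explicit
family of quadratic functions, with $O(n)$-bit values, covers all five settings.
The bounds also improve, to $\Omega(2^n)$ queries, which is optimal, and to
$\Omega(2^n)$ bits.
\end{abstract}

\section{Introduction}

A principal who cannot observe effort has to pay for results. In the
combinatorial-action model of D\"utting, Ezra, Feldman and Kesselheim
\cite{DEFK21}, an agent chooses a subset $S$ of $n$ actions at cost $c(S)$, and
the principal's project then succeeds with probability $f(S)$. The principal
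promises the agent a share $\alpha$ of the proceeds, and wants to choose the
share that leaves her the most.

With few value queries she can do so when $f$ is gross substitutes and $c$ is
additive \cite{DEFK21}, or when $f$ is supermodular and $c$ is submodular
\cite{DDPP24,DFG24}. For submodular $f$ and additive $c$, even the agent's
problem is hard, and \cite{DEFK21} asked whether demand queries, which solve the
agent's problem, would help. D\"utting, Feldman, Gal-Tzur and Rubinstein
\cite{DFGR26} showed that exponentially many are needed, and extended the barrier
to the other combinations of submodular and supermodular functions. This paper
gives a simpler proof of their two main results.

\subsection{Our Contribution}

Table~\ref{tab:overview} lists the five settings. In each of them our hard
instances are monotone, have $f(\emptyset)=c(\emptyset)=0$, and take values in
$[0,1]$ with $O(n)$ bits. The bounds apply to randomized algorithms and
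protocols.

\begin{table}[t]
\centering
\begin{tabular}{llllll}
\toprule
reward $f$ & cost $c$ & resource & \cite{DFGR26} & here & parameters\\
\midrule
submodular & submodular & bits & $\Omega(2^n/\sqrt n)$ & $\Omega(2^n)$
 & $\lambda=-3$\\
submodular & additive & demand queries & $\Omega(2^n/n^2)$ & $\Omega(2^n)$
 & $\lambda=-2,\ y=0$\\
submodular & supermodular & bits & $\Omega(2^n/\sqrt n)$ & $\Omega(2^n)$
 & $\lambda=0$\\
additive & supermodular & supply queries & $\Omega(2^n/n^2)$ & $\Omega(2^n)$
 & $\lambda=2,\ x=0$\\
supermodular & supermodular & bits & $\Omega(2^n/\sqrt n)$ & $\Omega(2^n)$
 & $\lambda=3$\\
\bottomrule
\end{tabular}
\caption{Lower bounds for computing an optimal contract. The communication
bounds allow polynomially many best-response queries. The query bounds of
\cite{DFGR26} are stated there as exponential; the table shows what their proof
gives. The last column refers to the construction in
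Section~\ref{sec:instance}.}
\label{tab:overview}
\end{table}

\paragraph{Query Complexity Hardness.}
The first result is Main Result~1 of \cite{DFGR26}, with a sharp bound. Its proof
uses no outside result.

\begin{mainresult}[Theorem~\ref{thm:query}]
Finding an optimal contract takes
\begin{itemize}
\item $\Omega(2^n)$ value and demand queries, if $f$ is submodular and $c$ is
additive;
\item $\Omega(2^n)$ value and supply queries, if $f$ is additive and $c$ is
supermodular.
\end{itemize}
\end{mainresult}

\paragraph{Communication Complexity Hardness.}
The second result is Main Result~2 of \cite{DFGR26}, with a bound larger by a
factor of $\sqrt n$. As there, the proof is a reduction from set disjointness.

\begin{mainresult}[Theorem~\ref{thm:cc}]
Suppose that one party holds $f$, another holds $c$, and they may make
polynomially many best-response queries. Finding an optimal contract takes
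$\Omega(2^n)$ bits if both functions are submodular, if both are supermodular, or
if $f$ is submodular and $c$ is supermodular.
\end{mainresult}

\paragraph{Tightness and Scope.}
Reading a whole set function takes $2^n$ value queries, so the query bounds are
optimal up to a constant factor. For functions with $O(n)$-bit values, the
communication bounds are optimal up to a factor of $O(n)$. We do not revisit the
results on approximation in the appendices of \cite{DFGR26}.

\subsection{Our Techniques}

We start from the same picture as \cite{DFGR26}. Sets of actions encode integers
in binary. As $\alpha$ grows, the agent passes through sets $S_0,S_1,S_2,\dots$
in numerical order, and the principal earns about the same at every switch. A
small hidden change then decides which switch is best. We depart from
\cite{DFGR26} in two ways.

\paragraph{A Penalty Instead of a Bonus.}
The proof in \cite{DFGR26} raises $f(S_k)$ for a hidden $k$. The improved set can
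then win any demand query in which it was nearly optimal. One must therefore
bound the number of nearly optimal sets at every price vector, which is the
purpose of their sparse demand property.

We lower $f(S_k)$. A set that was not demanded is still not demanded after its
value drops, so each query tests just one candidate for $k$. Yet the principal
gains from the drop. The agent switches from $S_k$ to $S_{k+1}$ at the contract
\[
\frac{c(S_{k+1})-c(S_k)}{f(S_{k+1})-f(S_k)},
\]
and this ratio falls when $f(S_k)$ falls. The principal now obtains the same
reward $f(S_{k+1})$ for a smaller share, so the optimal contract reveals $k$.
Raising $c(S_k)$ has the same effect. If each of two parties penalizes some sets,
the optimal contract finds a set penalized by both, when there is one. This is
set disjointness.

\paragraph{Almost Equal Revenue Suffices.}
For submodular $f$, exactly equal revenue leads in \cite{DFGR26} to a recurrence
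with square roots. Its solution has to be analyzed, and then rounded to
polynomially many bits. But the revenues only need to agree to within the effect
of one penalty, and quadratic functions achieve that. The reason is that
$(M-t)(M+t)=M^2-t^2$ hardly depends on $t$ when $M$ is large. A single parameter
$\lambda$ sets the curvatures of $f$ and $c$, so one calculation replaces the
separate constructions for the five settings.

\subsection{Related Work}

\paragraph{Lower Bounds for Combinatorial Contracts.}
The closest work is \cite{DFGR26}. From it we take the problem statements, the
binary encoding, the plan of perturbing an equal-revenue instance, and the use of
disjointness. Equal-revenue contract instances appear earlier in \cite{DRT19},
and reductions from disjointness are standard for combinatorial auctions
\cite{NS06}. The survey \cite{Fel25} presents the demand query bound through
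sparse demand, and we know of no previous proof that avoids it.

Hidden sets also underlie the multi-agent lower bounds of \cite{DEFK25,FGPS26}.
In particular, the idea of hiding a weakened deviation has a precedent in the work
of Feldman, Gal-Tzur, Ponitka and Schlesinger \cite{FGPS26} on budgeted
contracts. There, a hidden set of agents makes a bad action less attractive, so
that a good action becomes affordable. They handle demand queries by simulating
them with value queries, a step that our argument does not need.

\paragraph{Algorithms.}
Further tractable classes are identified in \cite{FY25,BDFS26}. Approximation is
easier than exact optimization: there is an FPTAS with value and demand queries
for additive costs \cite{DEFK25}. Deng, Li and Liu \cite{DLL26} give one with
value and best-response queries for subadditive rewards and arbitrary costs. They
also derive a lower bound for high-accuracy approximation, building on the
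equal-revenue family of \cite{DFGR26}.

\subsection{Organization}
Section~\ref{sec:model} fixes the model, and Section~\ref{sec:instance}
constructs and solves the hard instances. Sections~\ref{sec:query}
and~\ref{sec:cc} deduce the query and communication bounds.

\section{Model and Preliminaries}\label{sec:model}

\paragraph{The Optimal Contract Problem.}
An instance consists of monotone functions $f:2^{[n]}\to[0,1]$ and
$c:2^{[n]}\to\reals_{\ge0}$. Under a contract $\alpha\in[0,1]$, the agent's
\emph{best response} is a set $S$ maximizing $\alpha f(S)-c(S)$, with ties going
to the larger value of $f$. The principal's \emph{revenue} is then
$(1-\alpha)f(S)$. A contract of maximum revenue is \emph{optimal}.

\paragraph{Set Functions and Oracles.}
A set function $v$ is \emph{submodular} if, for each action $i$, the marginal
$v(S\cup\{i\})-v(S)$ does not increase as $S\not\ni i$ grows. It is
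\emph{supermodular} if this marginal does not decrease. An additive function is
given to the algorithm explicitly. For prices $p\in\reals_{\ge0}^n$, write
$p(S)=\sum_{i\in S}p_i$. The queries are as follows.
\begin{itemize}
\item A \emph{value query} names a set $S$ and receives $f(S)$ or $c(S)$.
\item A \emph{demand query} names $p$ and receives a maximizer of $f(S)-p(S)$,
with ties going to larger $f$.
\item A \emph{supply query} names $p$ and receives a maximizer of $p(S)-c(S)$,
with ties going to larger $c$.
\item A \emph{best-response query} names $\alpha$ and receives the best response
to $\alpha$.
\end{itemize}

\paragraph{Scaling.}
Dividing $f$, $c$ and all prices by a common positive number changes no best
response, optimal contract, demand or supply. We may therefore work with
integer-valued $f$ and $c$.

\section{An Almost Equal Revenue Instance for All Five Settings}
\label{sec:instance}

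Let $n\ge3$, $N=2^{n-1}$ and $M=64N^2$. Define the \emph{index} and the
\emph{weight} of a set $S\subseteq[n]$ by
\[
t(S)=\sum_{i\in S\setminus\{n\}}2^{i-1}\in\{0,\dots,N-1\},
\qquad
w(S)=t(S)+M\cdot\ind{n\in S}.
\]
Distinct sets have distinct weights. Let $S_t$ be the set of index $t$ that
contains action $n$.

An instance is specified by an integer $\lambda\in[-3,3]$ and two \emph{penalty
vectors} $x,y\in\{0,1\}^{\{0,\dots,N-1\}}$ with $x_0=y_0=0$. Put $z=x+y$ and
\begin{equation}\label{eq:instance}
\begin{aligned}
f(S)&=2\bigl(8Mw(S)+g(t(S))\bigr), &\qquad g(t)&=(\lambda-2)t^2-x_t,\\
c(S)&=8Mw(S)+h(t(S)), & h(t)&=(\lambda+2)t^2+y_t.
\end{aligned}
\end{equation}
Thus $x$ lowers rewards and $y$ raises costs. Write $\Delta v(t)=v(t)-v(t-1)$.
Since $|\lambda\pm2|\le5$ and $t\le N-1$,
\begin{equation}\label{eq:bounds}
|g(t)|,\ |h(t)|\le5N^2,\qquad |\Delta g(t)|\le10N.
\end{equation}
Both $f$ and $c$ are integer-valued and at most $32M^2=2^{4n+13}$. Dividing by
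this number gives the $O(n)$-bit values in $[0,1]$ promised above.

We first check that the instances belong to the right classes.

\begin{proposition}\label{prop:classes}
The functions $f$ and $c$ vanish on $\emptyset$ and are strictly increasing in
$w(S)$. In particular, they are monotone and one-to-one. For the parameters in
each row of Table~\ref{tab:overview}, they belong to the classes named in that
row.
\end{proposition}

\begin{proof}
We have $g(0)=h(0)=0$. Passing to a heavier set raises $8Mw$ by at least $8M$,
and changes $g$ and $h$ by at most $10N^2<8M$. This proves the first statement.

As $w$ is additive, it remains to classify $S\mapsto v(t(S))$ for $v\in\{g,h\}$.
Action $n$ has marginal zero. An action $i<n$ outside $S$ has marginal
$\sum_{j=1}^{2^{i-1}}\Delta v(t(S)+j)$, and $t(S)$ grows with $S$. So this
function is submodular if $v$ is concave on $\{0,\dots,N-1\}$, and supermodular
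if $v$ is convex. The second difference of $t^2$ is $2$, and that of a $0/1$
sequence lies in $[-2,2]$. Hence $g$ is concave for $\lambda\le1$ and convex for
$\lambda=3$, while $h$ is concave for $\lambda=-3$ and convex for
$\lambda\ge-1$. Finally, $g=0$ if $\lambda=2$ and $x=0$, and $h=0$ if
$\lambda=-2$ and $y=0$.
\end{proof}

Next we find the agent's best responses. From here on we describe a contract
$\alpha$ by the number $\beta\in[-M,M]$ with $\alpha=(M+\beta)/(2M)$. Set
$\beta_0=0$, and for $1\le t\le N-1$ set
\begin{equation}\label{eq:beta}
d_t=8t-4+z_t-z_{t-1},\qquad a_t=8+\frac{\Delta g(t)}{M},\qquad
\beta_t=\frac{d_t}{a_t}.
\end{equation}
Here $0<d_t<8N$, and \eqref{eq:bounds} gives $|a_t-8|\le10N/M$ and so $a_t\ge5$.
Therefore
\begin{equation}\label{eq:close}
\left|\beta_t-\frac{d_t}{8}\right|
=\frac{d_t}{8}\cdot\frac{|a_t-8|}{a_t}
\le N\cdot\frac{2N}{M}=\frac1{32}.
\end{equation}

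\begin{proposition}\label{prop:response}
We have $t-1<\beta_t<t$ for $1\le t\le N-1$. The best response to $\beta<0$ is
$\emptyset$. The best response to $\beta\ge0$ is $S_t$, where $t$ is the largest
index with $\beta_t\le\beta$.
\end{proposition}

\begin{proof}
Since $|z_t-z_{t-1}|\le2$, the number $d_t/8$ lies in $[t-\frac34,t-\frac14]$, so
\eqref{eq:close} gives the first statement. By \eqref{eq:instance}, the agent's
utility from a set $S$ is
\[
8M\beta\cdot\ind{n\in S}+U(t(S)),\qquad\text{where}\quad
U(t)=\beta\Bigl(8t+\frac{g(t)}{M}\Bigr)-4t^2-z_t.
\]
He therefore decides separately on action $n$ and on the index. Ties go to the
heavier set by Proposition~\ref{prop:classes}, so he takes action $n$ exactly
when $\beta\ge0$. Moreover, $\Delta U(t)=a_t\beta-d_t=a_t(\beta-\beta_t)$. The
$\beta_t$ are increasing, so $U$ weakly increases as long as $\beta_t\le\beta$
and strictly decreases afterwards. For $\beta<0$ it decreases throughout.
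\end{proof}

Finally, we show that the optimal contract points to a largest drop in the
penalties.

\begin{proposition}\label{prop:optimal}
If $\beta$ is an optimal contract, then $k=\lfloor\beta\rfloor$ maximizes
$z_k-z_{k+1}$ over $\{0,\dots,N-2\}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:response}, the revenue is zero for $\beta<0$, and it
strictly decreases while the response stays at $S_t$. So every optimal contract
is one of the $\beta_t$. The revenue at $\beta_t$ is
\[
R_t=\Bigl(1-\frac{\beta_t}{M}\Bigr)\bigl(8M(M+t)+g(t)\bigr)
=8M^2+8M(t-\beta_t)-8t\beta_t+\Bigl(1-\frac{\beta_t}{M}\Bigr)g(t).
\]
In particular, $R_0=8M^2$. Let $t\ge1$. By \eqref{eq:close}, the term
$8M(t-\beta_t)$ is within $M/4=16N^2$ of $M(8t-d_t)=M(4+z_{t-1}-z_t)$. The last
two terms have absolute values at most $8N^2$ and $5N^2$. Hence
\[
\bigl|R_t-8M^2-M(4+z_{t-1}-z_t)\bigr|\le29N^2<M/2.
\]
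It follows that $R_t>R_0$, and that a larger value of the integer $z_{t-1}-z_t$
gives a strictly larger $R_t$. So an optimal contract equals $\beta_{k+1}$ for
some $k$ maximizing $z_k-z_{k+1}$, and $\lfloor\beta_{k+1}\rfloor=k$ by
Proposition~\ref{prop:response}.
\end{proof}

\section{Query Complexity Hardness}\label{sec:query}

\begin{theorem}\label{thm:query}
Let $n\ge3$. Consider either submodular $f$ and additive $c$, with value and
demand queries, or additive $f$ and supermodular $c$, with value and supply
queries. For every randomized algorithm that makes at most $q$ queries, there is
an instance on which it outputs an optimal contract with probability at most
$(q+1)/(2^{n-1}-2)$.

Consequently, an algorithm that succeeds with probability at least $2/3$ on every
instance makes $\Omega(2^n)$ queries in expectation on some instance.
\end{theorem}

\begin{proof}
Take $\lambda=-2$ in the first setting and $\lambda=2$ in the second. Let $I_0$
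be the instance with $x=y=0$. For $k\in\{1,\dots,N-2\}$, obtain $I_k$ from $I_0$
by setting $x_k=1$ in the first setting and $y_k=1$ in the second. These
instances lie in the required classes by Proposition~\ref{prop:classes}, and they
share the same additive function. By Proposition~\ref{prop:optimal}, an optimal
contract of $I_k$ has $\lfloor\beta\rfloor=k$.

Say that a query to $I_0$ \emph{touches} the index of the set that it names, if
it is a value query, or of the set that it returns, if it is a demand or supply
query. We claim that a query that does not touch $k$ has the same answer on
$I_k$. For value queries this is clear. Suppose that a demand or supply query
returns $S$ on $I_0$, with $t(S)\ne k$. In $I_k$, the objective of the query
strictly drops on the sets of index $k$, so these are now strictly worse than
$S$. Nothing changes for any other set, including $S$. Hence $S$ is returned
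again.

Now fix the algorithm's random choices and run it on $I_0$. It touches at most
$q$ indices and outputs some $\beta$. For every untouched $k$, the claim shows,
query by query, that the run on $I_k$ is identical. That run outputs the same
$\beta$, which can be optimal only if $k=\lfloor\beta\rfloor$. So the algorithm
succeeds on at most $q+1$ of the $N-2$ instances $I_1,\dots,I_{N-2}$. Averaging
over the random choices proves the first statement.

For the second, suppose that the expected number of queries is at most $Q$ on
every instance. Stop the algorithm if it attempts more than $3Q$ queries. By
Markov's inequality it still succeeds with probability at least $1/3$, so
$3Q+1\ge(N-2)/3$.
\end{proof}

\section{Communication Complexity Hardness}\label{sec:cc}

\subsection{Model and Preliminaries}

Alice holds $f$ and Bob holds $c$. They share random bits and exchange messages,
and either of them may make best-response queries. At the end, one of them must
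output a contract that, on every instance, is optimal with probability at least
$2/3$. We use the following bound for set disjointness.

\begin{fact}[\cite{KS92,Raz92}]\label{fact:disj}
Let Alice hold $x\in\{0,1\}^m$ and Bob hold $y\in\{0,1\}^m$. A protocol with
shared randomness that decides whether $x_j=y_j=1$ for some $j$, with error at
most $1/3$ on every input, exchanges $\Omega(m)$ bits in the worst case.
\end{fact}

\subsection{The Lower Bound}

\begin{theorem}\label{thm:cc}
Let $f$ and $c$ be both submodular, both supermodular, or respectively submodular
and supermodular. In each case, a protocol that finds an optimal contract using
at most $b$ bits and at most $q$ best-response queries satisfies
$b+nq=\Omega(2^n)$. In particular, $b=\Omega(2^n)$ if $q$ is polynomial in $n$.
\end{theorem}

\begin{proof}
Take $\lambda=-3$, $3$ or $0$, respectively. Consider set disjointness on the
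$2^{n-2}-1$ positions $K=\{1,3,\dots,N-3\}$, and extend the inputs $x$ and $y$ by
zeros outside $K$. In \eqref{eq:instance}, $f$ depends only on $x$ and $c$ only
on $y$, so Alice and Bob can form them without communicating. By
Proposition~\ref{prop:classes}, the instance lies in the required class. The
parties run the contract protocol on it.

They answer best-response queries themselves, using
Proposition~\ref{prop:response}. The response to $\beta<0$ is $\emptyset$, and
the response to $\beta\ge N-1$ is $[n]$. Otherwise, let $j=\lfloor\beta\rfloor$.
The response is $S_{j+1}$ if $\beta\ge\beta_{j+1}$, and $S_j$ if not. By
\eqref{eq:beta}, $\beta_{j+1}$ depends only on $x_j,x_{j+1},y_j,y_{j+1}$. So the
asking party sends $j$ and receives the other's two bits. This costs $O(n)$ bits,
even if the response is then forwarded. A flag bit on each message distinguishes
these exchanges from the messages of the protocol.

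Suppose that the protocol outputs an optimal contract $\beta$, and let
$k=\lfloor\beta\rfloor$. If $x_j=y_j=1$ for some $j\in K$, then $z_j-z_{j+1}=2$,
because $j+1\notin K$. Proposition~\ref{prop:optimal} then gives
$z_k-z_{k+1}=2$, so $x_k=y_k=1$. Thus the inputs intersect if and only if $k\in K$
and $x_k=y_k=1$, which the parties check with $O(n)$ more bits.

They have solved disjointness with error at most $1/3$, using $2b+O(n(q+1))$ bits
and no oracle. The theorem follows from Fact~\ref{fact:disj}.
\end{proof}

\end{document}
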